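# Resolution with One-Sided Lemmas: Lower Bounds for Clause Learning that Match Exhaustive Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resolution refutations are studied that proceed in arbitrarily many rounds, each deriving one lemma by a regular or nearly regular derivation. It is proved that, for every $\varepsilon>0$, there are $k$-CNFs in $n$ variables on which such refutations need size $2^{(1-\varepsilon)n-p}$ if each lemma has at most $p$ positive literals. This extends the Strong ETH bounds for tree-like, regular and $\delta$-regular resolution to systems with no limit on depth. These include semantic resolution, and clause learning with fixed phases and decision clauses under arbitrary restarts and unlimited memory.

The power of short lemmas on the pigeonhole principle is determined. With lemmas of length at most $k\le n^2/4$, the optimal refutation size is $n^{\,n-2\sqrt k}$, up to a factor $2^{O(n\log\log n)}$.

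Finally, exhaustive search is shown to be optimal in the exponent for unrestricted resolution on order encodings of constraint problems over large domains. The Boolean case of unrestricted resolution is not settled.

## 1. Introduction

When a SAT solver based on DLL search and clause learning halts on an unsatisfiable formula, it has constructed a resolution refutation. Buss, Hoffmann and Johannsen [BHJ08] described these refutations as resolution trees with lemmas, in which the lemmas are the learned clauses. This gives a way to ask which clauses a solver must keep if learning is to make it substantially faster than plain search. They showed that lemmas of length $n/2$ are too short to help with the pigeonhole principle $PHP_n$. Related bounds for other formulas were given in [Joh09, BJ10].

The sharpest form of the question compares the solver with exhaustive search. *Strong ETH holds* for a proof system if, for every $\varepsilon>0$, there are $k$ and unsatisfiable $k$-CNFs in $n$ variables that require size $2^{(1-\varepsilon)n}$. This was proved for tree-like resolution by Pudlák and Impagliazzo [PI00] and for regular resolution by Beck and Impagliazzo [BI13]. Bonacina and Talebanfard [BT17] extended it to $\delta$-regular resolution, where each path may resolve more than once on at most $\delta n$ variables. Efremenko and Itsykson [EI25] proved it for resolution over parities of depth at most $n$.

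All of these results restrict the paths of the proof, and clause learning with restarts obeys no such restriction. For unrestricted resolution, the best published bound we know is $(3/2)^{(1-\varepsilon)n}$ [BI13]. The algorithmic hypothesis behind the name has recently been refuted for fixed clause width (see the discussion in [MIT26]). This does not affect the question for resolution, which is unconditional.

Section 2 defines refutations that proceed in rounds, with one lemma per round. Section 3 describes the argument common to our two main results. It follows an adversary through the round of the first lemma that he can falsify. Looking at a first lemma goes back to [BHJ08, BJ10].

Section 4 proves the main theorem. If the rounds are $\delta$-regular and each lemma has at most $p$ positive literals, then size $2^{(1-\varepsilon)n-p}$ is required. The number of rounds, the number of negative literals and the total depth are all unrestricted. With a single round this is the statement of [BT17]. With many rounds it covers semantic resolution, and solvers with fixed phases that learn decision clauses.

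As in [BT17], we substitute parities into a formula of nearly maximal width and count adversaries. Our adversary, however, is indexed by a hidden set of variables, on which he answers 1 whenever he can. A clause that defeats him then nearly reveals the set, even if it mentions only half of the variables.

Section 5 returns to the pigeonhole principle. The lower bound $2^{\Omega(n\log n)}$ of [BHJ08] applies to lemma lengths $k\le n/2$. We determine the leading term of the exponent for every $k$ up to $n^2/4$, where it vanishes. Thus lemmas must contain about a quarter of all variables before the size can drop to $2^{o(n\log n)}$. For tree-like resolution, the constant in front of $n\log n$ turns out to be $1$; the bounds of [IM99] and [BGL10] give $1/4$ and $1/2$.

Section 6 adds a short restriction argument for unrestricted resolution over large domains.

We do not prove Strong ETH for unrestricted resolution on Boolean formulas. In particular, first-UIP learning is not covered, since its clauses may have many literals of both signs. The main theorem shows that, on our formulas, such clauses are necessary for any exponential saving.

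## 2. Preliminaries

**Propositional logic.** Assignments are partial unless they are called total, and are treated as sets of pairs. The variables that $\beta$ sets to 1 and to 0 form the sets $\mathrm{ones}(\beta)$ and $\mathrm{zeros}(\beta)$. For a non-tautological clause $C$, let $\alpha_C$ be the smallest assignment that falsifies $C$. Thus $\mathrm{zeros}(\alpha_C)$ consists of the variables that occur positively in $C$. If $c$ is a total assignment, a literal is *$c$-true* when $c$ satisfies it.

Logarithms are to base 2. We write $h$ for the binary entropy function, and use that an $n$-element set has at most $2^{h(x)n}$ subsets of size at most $xn$ when $x\le 1/2$.

**Refutations with lemmas.** A *derivation* of $C$ from $F$ is a dag labeled with clauses, with a single root labeled $C$, such that:

- An inner node with label $D$ has a *pivot* variable $x$ and two children, with labels $D_0\subseteq D\cup\{x\}$ and $D_1\subseteq D\cup\{\bar x\}$.
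- The label of each leaf contains a clause of $F$.

This is resolution with weakening built in. It includes the w-resolution rule of [BHJ08].

A *refutation with lemmas* of $F$ is a sequence of derivations $\Pi_1,\dots,\Pi_t$, called *rounds*. Round $\Pi_j$ derives a clause $C_j$ from $F\cup\{C_1,\dots,C_{j-1}\}$, and $C_t$ is the empty clause $\Box$. The clauses $C_j$ are the *lemmas*, and the *size* is the total number of nodes. If $F$ has $n$ variables, the refutation is *$\delta$-regular* provided that on each path of each round at most $\delta n$ variables occur more than once as pivots. Nothing is required of paths that pass through several rounds.

A *search tree* is a tree-like derivation in which the pivot $x$ of a node never occurs in its label $D$, and the children are labeled exactly $D\cup\{x\}$ and $D\cup\{\bar x\}$. Search trees are regular.

An RTLW refutation [BHJ08] is an ordered tree of resolution and weakening inferences. Each leaf carries a clause of $F$ or the label of a node that is earlier in the post-order. Leaf labels outside $F$ are its lemmas. In RTLW($k$), lemmas have at most $k$ literals. A resolution dag unfolds into an RTLW refutation with the same clauses and at most twice as many nodes.

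**Proposition 2.1.** *Let $T$ be an RTLW refutation of $F$ of size $s$. Then $F$ has a refutation with lemmas of size at most $2s$ whose rounds are search trees and whose nonempty lemmas are lemmas of $T$.*

*Proof.* Cut $T$ at the first node carrying each lemma, leaving a leaf with the same label behind. Listed in the post-order of their roots, the pieces derive their conclusions from $F$ and earlier conclusions. They have at most $2s$ nodes in all.

Traverse each piece with a non-tautological conclusion $C$ from its root, starting with the assignment $\alpha_C$. Skip weakening inferences. At a pivot that is already assigned, pass to the child for its value and discard the other child. At any other pivot, visit both children with the corresponding extensions. Label each node by the largest clause that the current assignment falsifies. The result is a search tree whose leaves contain their old labels. No leaf is tautological, so the pieces with tautological conclusions can be dropped. ∎

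**Width.** The width of a resolution refutation is the largest number of literals in any of its clauses. We use the following result.

**Theorem 2.2** ([BI13]; see also [BT16]). *For every $\delta>0$ there is $k_0$ such that, for infinitely many $m$, some unsatisfiable $k_0$-CNF in $m$ variables has no resolution refutation of width at most $(1-\delta)m$.*

A family of assignments is *admissible* for $F$ if it contains the empty assignment, is closed under subsets, and has no member that falsifies a clause of $F$. The next lemma is due to Atserias and Dalmau [AD08].

**Lemma 2.3.** *Suppose that the clauses of $F$ have at most $w$ literals and that $F$ has no refutation of width at most $w$. Then there is an admissible family $\mathcal H$ such that every $\gamma\in\mathcal H$ with $|\gamma|\le w$ can be extended, within $\mathcal H$, to any given variable.*

*Proof.* Let $\mathcal H$ consist of the assignments that falsify no clause derivable in width $w$. This family is admissible. Suppose that both extensions of $\gamma\in\mathcal H$ to a variable $z$ falsify such clauses. These two clauses can be resolved on $z$, and $\gamma$ falsifies the resolvent. If $|\gamma|\le w$, the resolvent is derivable in width $w$, a contradiction. ∎

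## 3. The first good lemma

Fix a refutation with lemmas of $F$ and an admissible family $\mathcal G$. A clause $C$ is *good* if it is not tautological and $\alpha_C\in\mathcal G$. Every clause falsified by a member of $\mathcal G$ is good. No clause of $F$ is good, but $\Box$ is. Hence there is a first good lemma.

A *strategy* $\sigma$ gives a value $\sigma(\beta,x)\in\{0,1\}$ to each $\beta\in\mathcal G$ and each variable $x\notin\mathrm{dom}(\beta)$. It *fails* at $(\beta,x)$ if the resulting extension of $\beta$ is not in $\mathcal G$.

Consider a node with label $D$ in a round with conclusion $C$. Its *record* is $\alpha_C\cup\alpha_D$, provided that this is a well-defined assignment. The record depends only on the node, and not on $\mathcal G$ or $\sigma$.

The *walk* of $\sigma$ through a round with a good conclusion starts at the root. At an inner node with record $\beta\in\mathcal G$ and pivot $x$, it proceeds as follows.

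- If $x\in\mathrm{dom}(\beta)$, it moves to the child $D_b$ with $b=\beta(x)$.
- Otherwise it *queries* $x$. It stops if $\sigma$ fails at $(\beta,x)$. If not, it moves to the child $D_b$ with $b=\sigma(\beta,x)$.

In each move, the new record is a subset of $\beta\cup\{(x,b)\}$, and so it belongs to $\mathcal G$. The variables of $C$ are in every record and are never queried. Every other variable in a record has been queried earlier on the walk, and has the value given at its most recent query.

**Lemma 3.1.** *In the round of the first good lemma, the walk of every strategy stops at a node where the strategy fails.*

*Proof.* Otherwise the walk reaches a leaf. The record of that leaf is in $\mathcal G$ and falsifies a clause of $F$ or an earlier lemma. That clause would be good, which is impossible. ∎

The round does not depend on the strategy, so the strategy may be chosen with knowledge of the first good lemma.

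## 4. Strong ETH for one-sided lemmas

### 4.1. The lower bound

**Theorem 4.1.** *For every $\varepsilon>0$ there are $k$, $\delta>0$ and, for infinitely many $n$, an unsatisfiable $k$-CNF $F$ in $n$ variables with the following property. Let $c$ be any total assignment. Every $\delta$-regular refutation with lemmas of $F$ in which each lemma has at most $p$ $c$-true literals has size at least*
$$2^{(1-\varepsilon)n-p}.$$

We first define the formula. Choose $\delta\le1/4$ with $3\delta+h(2\delta)\le\varepsilon$, and let $\ell=\lceil1/\delta\rceil$. Let $F_0$ be a $k_0$-CNF in $z_1,\dots,z_m$ given by Theorem 2.2, with $m$ so large that $w=\lfloor(1-\delta)m\rfloor\ge k_0$.

Replace each $z_i$ by the parity of a block $X_i$ of $\ell$ new variables. That is, for each clause of $F_0$ and each assignment to its blocks whose parities falsify it, $F$ contains the clause that excludes this assignment. Then $F$ is an unsatisfiable $\ell k_0$-CNF in $n=\ell m$ variables, and $m\le\delta n$.

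Negating a variable of $X_i$ in $F$ has the same effect as negating $z_i$ in $F_0$, and this preserves the width bound. We may therefore assume that $c$ sets every variable to 1. Fix a $\delta$-regular refutation of size $s$ whose lemmas have at most $p$ positive literals each.

A *selection* is a set $Z$ of variables such that every $Z_i=Z\cap X_i$ is nonempty. There are $(2^\ell-1)^m\ge2^{n-m}$ selections. Given $Z$, block $i$ is *full* in $\beta$ if $Z_i\subseteq\mathrm{dom}(\beta)$.

**Lemma 4.2.** *For every selection $Z$ there is a node, in a round with some conclusion $C$, whose record $\beta$ satisfies:*

*(a) $\mathrm{ones}(\beta)\subseteq Z$.*

*(b) Fewer than $\delta m$ blocks are not full in $\beta$.*

*(c) At most $2\delta n$ variables of $Z$ lie in $\mathrm{zeros}(\beta)\setminus\mathrm{zeros}(\alpha_C)$.*

*Proof.* Let $\mathcal H$ be the family that Lemma 2.3 gives for $F_0$. For an assignment $\beta$, let $\beta^Z$ assign to $z_i$ the parity of $\beta$ on $Z_i$, for each full block $i$. Put
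$$\mathcal G=\{\beta:\ \mathrm{ones}(\beta)\subseteq Z\text{ and }\beta^Z\in\mathcal H\}.$$

This family contains the empty assignment and is closed under subsets. Suppose that $\beta\in\mathcal G$ falsifies a clause of $F$. Then it assigns all variables in the blocks of that clause, and sets those outside $Z$ to 0. Hence $\beta^Z$ falsifies a clause of $F_0$, which is impossible. So $\mathcal G$ is admissible.

Call a query of $x$ *completing* if $x$ is the only unassigned variable of some $Z_i$. Define a strategy as follows.

- A variable outside $Z$ receives the value 0.
- A variable in $Z$ receives the value 1 if the query is not completing.
- At a completing query, choose a value that keeps $\beta^Z$ in $\mathcal H$, if there is one. Otherwise choose 1.

By Lemma 3.1, the walk through the round of the first good lemma $C$ stops at a node where this strategy fails. Its record $\beta$ is in $\mathcal G$, which gives (a).

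Only a completing query changes $\beta^Z$, and the two possible answers give the two values of the corresponding $z_i$. By Lemma 2.3, a failure therefore requires $|\beta^Z|\ge w+1>(1-\delta)m$. This gives (b).

Each variable counted in (c) received its value at a completing query. By $\delta$-regularity, at most $\delta n$ variables are queried more than once on the walk. Among the other variables, each block has at most one whose query is completing. Indeed, suppose that $x$ and later $x'$ have completing queries in the same block. Then $x'$ is in the record when $x$ is queried. It does not occur in $C$, since it is queried later. So it was also queried before $x$, and hence at least twice. The number of variables in (c) is thus at most $\delta n+m\le2\delta n$. ∎

*Proof of Theorem 4.1.* Fix a node, and thereby $\beta$ and $C$. We count the selections $Z$ for which this node satisfies (a)–(c). Such a selection is determined by the following data:

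1. The set of full blocks, for which there are at most $2^m$ choices.
2. The intersection of $Z$ with the other blocks, with at most $2^{\ell\delta m}=2^{\delta n}$ choices.
3. The set $Z\cap\mathrm{zeros}(\alpha_C)$, with at most $2^p$ choices.
4. The set of variables in (c), with at most $2^{h(2\delta)n}$ choices.

To see this, note that in a full block every variable of $Z$ is assigned. It is therefore in $\mathrm{ones}(\beta)$ or in one of the last two sets. Conversely, all these variables belong to $Z$.

By Lemma 4.2, each of the at least $2^{n-m}$ selections is counted at some node. Hence
$$\log s\ \ge\ n-2m-\delta n-p-h(2\delta)n\ \ge\ (1-\varepsilon)n-p.\qquad∎$$

### 4.2. Resolution refinements and clause learning

In this subsection, $F$ is the formula of Theorem 4.1. The first consequence is immediate from Proposition 2.1.

**Corollary 4.3.** *Every RTLW refutation of $F$ whose lemmas have at most $p$ $c$-true literals each has size at least $2^{(1-\varepsilon)n-p-1}$.*

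A resolution refutation is *semantic* if there is a total assignment $c$ that falsifies one premise of every inference. Positive and negative resolution are the cases in which $c$ is constant. See [BOP07] for a comparison of these refinements.

**Corollary 4.4.** *Strong ETH holds for semantic resolution, and hence for positive and negative resolution.*

*Proof.* All $c$-true literals of a resolvent come from the premise that is not required to be false under $c$. By induction, every clause in the refutation has at most $k$ of them. Make each inference a round with three nodes. Theorem 4.1 then gives size at least $2^{(1-\varepsilon)n-k}/3$. ∎

Now consider a solver that makes decisions and unit propagations, and learns one clause at each conflict. As with the usual learning schemes [BKS04], assume that this clause has a regular input derivation from the formula and previously learned clauses. The solver may choose variables, backjump, restart and delete clauses in any way.

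**Corollary 4.5.** *If every learned clause has at most $p$ $c$-true literals, the solver needs at least $2^{(1-\varepsilon)n-p}/(2n+1)$ conflicts to refute $F$. This holds with $p=0$ if every decision sets its variable to the value given by $c$ and the learned clauses are decision clauses.*

*Proof.* Each conflict contributes a regular round with at most $2n+1$ nodes, and the last one derives $\Box$. A decision clause consists of negations of decision literals. With the fixed phases $c$, none of these is $c$-true. ∎

## 5. Short lemmas and the pigeonhole principle

The formula $PHP_n$ has a variable $x_{i,j}$ for each of $n+1$ pigeons $i$ and $n$ holes $j$. Its clauses are the pigeon clauses $\{x_{i,1},\dots,x_{i,n}\}$ and the hole clauses $\{\bar x_{i,j},\bar x_{i',j}\}$ for $i\ne i'$. The formula $FPHP_n$ also contains $\{\bar x_{i,j},\bar x_{i,j'}\}$ for $j\ne j'$. We identify variables with edges of the complete bipartite graph. In this section $k$ denotes the length of the lemmas.

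**Theorem 5.1.** *Let $S(n,k)$ be the least size of an RTLW($k$) refutation of $PHP_n$. Uniformly for $0\le k\le n^2/4$,*
$$\log S(n,k)=(n-2\sqrt k)\log n\pm O(n\log\log n).$$
*The lower bound also holds for $FPHP_n$, and for lemmas of any length that have at most $k$ positive literals.*

### 5.1. The upper bound

We place most of the pigeons by exhaustive search, and treat the others with the subset construction of Buss and Pitassi [BP97].

**Lemma 5.2.** *For $0\le r\le n$, $PHP_n$ has a resolution refutation of width at most $n+1+(r+1)^2/4$ and size $O(n^32^nn^{n-r})$. For $r=0$ it is a tree.*

*Proof.* Let $\rho$ be a matching that places the pigeons $1,\dots,|\rho|$, and put $N_\rho=\{\bar x_e:e\in\rho\}$. For $i>|\rho|$, resolving the pigeon clause of $i$ with hole clauses gives
$$Q(\rho,i)=N_\rho\cup\{x_{i,j}: j\text{ is not used by }\rho\}.$$

Suppose first that $|\rho|=n-r$. Let $a_1,\dots,a_{r+1}$ be the remaining pigeons, and let $Y$ be the set of unused holes. For $U\subseteq Y$, define
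$$D(U)=N_\rho\cup\{x_{a_l,j}:\ l\le|U|+1,\ j\in Y\setminus U\}.$$
Then $D(\emptyset)=Q(\rho,a_1)$ and $D(Y)=N_\rho$.

Let $|U|=i\ge1$. For each $j\in U$, resolve $D(U\setminus\{j\})$ with the hole clauses $\{\bar x_{a_l,j},\bar x_{a_{i+1},j}\}$ for $l\le i$. This gives
$$N_\rho\cup\{\bar x_{a_{i+1},j}\}\cup\{x_{a_l,j'}:\ l\le i,\ j'\in Y\setminus U\}.$$
Resolving $Q(\rho,a_{i+1})$ with these $i$ clauses gives $D(U)$. Thus $N_\rho$ is derived in $O(2^rn^2)$ steps. The width bound follows from $(i+1)(r-i)\le(r+1)^2/4$.

If $|\rho|<n-r$, derive $N_\rho$ by resolving $Q(\rho,|\rho|+1)$ with the clauses $N_{\rho'}$ of the one-edge extensions $\rho'$ of $\rho$. For $\rho=\emptyset$ this gives $\Box$. There are at most $(n+1)n^{n-r}$ matchings $\rho$ in all. When $r=0$, no derived clause is used twice. ∎

For $k\le n+1$, take $r=0$, so that no lemmas are needed. For $n+2\le k\le n^2/4$, take $r=\lfloor2\sqrt{k-n-1}\rfloor-1$, so that the width is at most $k$. In both cases $r\ge2\sqrt k-O(\sqrt n)$. Therefore
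$$\log S(n,k)\le(n-2\sqrt k)\log n+O(n).$$

### 5.2. The lower bound

The role of the hidden set is now played by a sparse random graph $G$. We show that some record contains nearly $n-2\sqrt k$ ones, all of them edges of $G$. A fixed record is very unlikely to have this property. Restriction to sparse graphs and the use of Hall's theorem are familiar from [BW01, BG03].

Let $n$ be large. Fix an RTLW refutation of $FPHP_n$ of size $s$ whose lemmas have at most $k$ positive literals. We may assume $s\le n^n$. By Proposition 2.1, pass to a refutation of size at most $2s$ whose rounds are search trees. Put
$$\lambda=\frac{(\log n)^6}{n},\qquad \eta=\frac1{(\log n)^2}.$$
Let $\theta$ be the least positive integer with $\theta^2>k+3\eta n^2$, and let $t=n-2\theta$. Then
$$t\ge n-2\sqrt k-O(n/\log n).\tag{1}$$
If $t\le0$, the claimed lower bound is trivial. So assume $t>0$, which implies $\theta\le n/2$.

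**Lemma 5.3.** *Let $G$ contain each edge independently with probability $\lambda$. With probability $1-o(1)$:*

*(a) Every set $A$ of at most $n/2$ pigeons has at least $|A|$ neighbors in $G$.*

*(b) For all sets $A$ of pigeons and $B$ of holes, $G$ has at least $\lambda(|A||B|-\eta n^2)$ edges in $A\times B$.*

*(c) For every lemma $C$, at most $\lambda(k+\eta n^2)$ edges of $G$ lie in $\mathrm{zeros}(\alpha_C)$.*

*Proof.* The probability that (a) fails is at most
$$\sum_{1\le a\le n/2}\binom{n+1}{a}\binom{n}{a-1}(1-\lambda)^{a(n-a+1)}\le\sum_{a\ge1}\bigl((n+1)^2e^{-\lambda n/2}\bigr)^a=o(1).$$

For a fixed set $E$ of edges, the Chernoff bound shows that $|E\cap G|$ differs from $\lambda|E|$ by more than $\lambda\eta n^2$ with probability at most
$$2\exp(-\Omega(\lambda\eta^2n^2))=2\exp(-\Omega(n\log^2n)).$$
A union bound over $2^{2n+1}$ rectangles and at most $n^n$ lemmas gives (b) and (c). ∎

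Fix a graph $G$ with these properties. Let $\mathcal G$ consist of the assignments $\beta$ such that every set of at most $\theta$ pigeons is covered by a matching in $G$ that contains $\mathrm{ones}(\beta)$ and avoids $\mathrm{zeros}(\beta)$. This family is closed under subsets, and no member falsifies a clause of $FPHP_n$. It contains the empty assignment by (a) and Hall's theorem. So it is admissible.

Let $C$ be the first good lemma, and put $H=G\setminus\mathrm{zeros}(\alpha_C)$. If two disjoint rectangles of total area $f$ contain no edge of $H$, then (b) and (c) imply
$$f\le k+3\eta n^2<\theta^2.\tag{2}$$

Call a matching $M\subseteq H$ *safe* if every set of at most $\theta$ pigeons is covered by a matching $M'$ with $M\subseteq M'\subseteq H$. Subsets of safe matchings are safe. Since $C$ is good, $\mathrm{ones}(\alpha_C)$ is safe.

**Lemma 5.4.** *Let $M$ be safe with $|M|\le t$. Then every set $A$ of at most $\theta$ pigeons is covered by a matching $M'$, with $M\subseteq M'\subseteq H$, such that $M\cup\{e\}$ is safe for every $e\in M'$.*

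*Proof.* Delete the vertices covered by $M$ from $H$ and from $A$. Let $N(\cdot)$ denote neighborhoods in the remaining graph, and let $Y$ be its set of holes. Then $|Y|\ge2\theta$. By Hall's theorem, $M$ is safe exactly when $|N(B)|\ge|B|$ for all sets $B$ of at most $\theta$ remaining pigeons.

Let $T$ be a largest set of remaining pigeons with $|N(T)|=|T|\le\theta$. It may be empty. We claim that
$$|N(B)\setminus N(T)|>|B|\tag{3}$$
for every nonempty set $B$ of at most $\theta$ remaining pigeons that is disjoint from $T$.

Suppose not, and write $a=|T|$ and $b=|B|$. Then $|N(T\cup B)|\le a+b$. Safety of $M$ and maximality of $T$ force $a+b>\theta$. The disjoint rectangles
$$T\times(Y\setminus N(T))\qquad\text{and}\qquad B\times(Y\setminus N(T\cup B))$$
contain no edge of $H$. Put $u=\theta-a$, so that $0\le u<b\le\theta$. The total area of the rectangles is at least
$$a(2\theta-a)+b(2\theta-a-b)=\theta^2-u^2+b(\theta+u-b)\ge\theta^2.$$
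This contradicts (2), and proves (3).

By Hall's theorem, $T$ can be matched onto $N(T)$. By (3), $A\setminus T$ can be matched into holes outside $N(T)$. Let $M'$ be the union of $M$ and these two matchings.

Let $e=(i,j)\in M'\setminus M$, and let $A'$ be a set of at most $\theta$ remaining pigeons with $i\notin A'$. The matching $M'$ gives $A'\cap T$ distinct neighbors in $N(T)\setminus\{j\}$. By (3), $A'\setminus T$ has at least $|A'\setminus T|$ neighbors outside $N(T)\cup\{j\}$. Hence $A'$ has at least $|A'|$ neighbors other than $j$. So $M\cup\{e\}$ is safe. ∎

*Proof of the lower bound in Theorem 5.1.* Use the strategy that answers 1 to an edge $e$ exactly when $\mathrm{ones}(\beta)\cup\{e\}$ is a safe matching. By Lemma 3.1, its walk through the round of $C$ ends in a failure. Let $\beta'\notin\mathcal G$ be the extension at which it fails, and put $M=\mathrm{ones}(\beta')$.

The round is a search tree, so the records only grow along the walk. By the choice of answers, $M$ is safe. Every zero $e$ of $\beta'$ either belongs to $\mathrm{zeros}(\alpha_C)$, or was refused because $M_1\cup\{e\}$ is not a safe matching for some $M_1\subseteq M$. In both cases, $M\cup\{e\}$ is not a safe matching.

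If $|M|\le t$, the matchings supplied by Lemma 5.4 therefore avoid all zeros of $\beta'$. This would give $\beta'\in\mathcal G$. Hence $|M|>t$, and the record of the last node has at least $t$ ones, all of them in $G$.

We have shown that, with probability $1-o(1)$ over $G$, one of at most $2s$ fixed records has at least $t$ ones, all in $G$. For each record this event has probability at most $\lambda^t$. Thus $2s\lambda^t\ge1/2$, and (1) gives
$$\log s\ge t(\log n-6\log\log n)-2\ge(n-2\sqrt k)\log n-O(n\log\log n).\qquad∎$$

Since Lemma 5.2 bounds the width of every clause, we also obtain a tight trade-off between size and width.

**Corollary 5.5.** *The least size of a tree-like resolution refutation of $PHP_n$ is $n^{(1\pm o(1))n}$. For $n+2\le k\le n^2/4$, the least size of a resolution dag refutation of $PHP_n$ of width at most $k$ is $n^{\,n-2\sqrt k}\,2^{\pm O(n\log\log n)}$.*

## 6. Unrestricted resolution over large domains

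For constraint problems over large domains, one standard encoding allows a matching bound with no condition on the lemmas. The proof is a random restriction argument, as for the bound $(3/2)^{(1-\varepsilon)n}$ in [BI13].

Let $y_1,\dots,y_m$ range over $\{0,\dots,q-1\}$. The *order encoding* [TTKB09] has Boolean variables $[y_i\ge a]$ for $1\le a<q$, and clauses stating that $[y_i\ge a+1]$ implies $[y_i\ge a]$. For each forbidden tuple $(b_i)_{i\in I}$ of a constraint, it has the clause
$$\bigvee_{i\in I}\bigl(\neg[y_i\ge b_i]\vee[y_i\ge b_i+1]\bigr),$$
in which the literals with bound $0$ or $q$ are omitted. Exhaustive search refutes an unsatisfiable instance in size $O(q^m)$.

**Theorem 6.1.** *For every $\varepsilon>0$ there are $k$ and $q_0$ such that the following holds for every $q\ge q_0$ and infinitely many $m$. Some unsatisfiable constraint problem with $m$ variables, domain size $q$ and arity at most $k$ has an order encoding that requires resolution refutations of size at least $q^{(1-\varepsilon)m}$.*

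*Proof.* Let $F_0$ be given by Theorem 2.2 for $\delta=\varepsilon/2$. The constraints state that the values $y_i\bmod2$ satisfy the clauses of $F_0$.

Choose $a_1,\dots,a_m$ independently and uniformly from $\{1,\dots,q-1\}$. Set $[y_i\ge a]$ to 1 for $a<a_i$ and to 0 for $a>a_i$. This confines $y_i$ to two consecutive values. The restricted encoding is $F_0$, up to renaming and negating variables. So every refutation of the encoding has a clause that is not satisfied by the restriction and retains more than $(1-\delta)m$ variables.

Fix a clause and an index $i$. Suppose that the clause contains the variable $[y_i\ge a_i]$ and is not satisfied by the restriction of $y_i$. Then $a_i$ is the smallest bound in a positive literal for $y_i$, or the largest bound in a negative one. This has probability at most $2/(q-1)$, independently for different $i$.

For $q\ge3$, a union bound over the clauses and the sets of indices shows that the size is at least
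$$2^{-m}\Bigl(\frac{q-1}{2}\Bigr)^{(1-\delta)m}.$$
This is at least $q^{(1-\varepsilon)m}$ when $q$ is large enough. ∎
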